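\documentclass[11pt]{amsart}

\usepackage{amssymb,enumerate}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAprime}{Theorem A$'$}
\newtheorem*{pbm}{Problem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\gal}{Gal}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Periodic points on curves and the Jacobian]
{Periodic points on curves and the Jacobian of a plane polynomial automorphism: an elementary proof}
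\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that infinitely many periodic points of a plane automorphism $f$ of H\'enon type, in characteristic zero, lie on one algebraic curve. Dujardin and Favre proved that $\mathrm{Jac}(f)$ is then an algebraic number whose conjugates all have modulus one, and it follows from recent work of Gauthier and Zhang that it is a root of unity.

We give a short proof of the stronger statement. It rests on two auxiliary polynomials, and uses no equidistribution theorem, no potential theory and no ergodic theory.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This note is concerned with the following question.

\begin{pbm}
What can be said of a polynomial automorphism of the affine plane when infinitely many of its periodic points lie on a single algebraic curve?
\end{pbm}

This is an instance of the dynamical Manin-Mumford (DMM) problem, which is modelled on M.~Raynaud's theorem~\cite{raynaud} on torsion points in subvarieties of abelian varieties. We refer to~\cite{GTZ} for the case of polarized endomorphisms.

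We work in characteristic zero, and points are taken over an algebraic closure of the ground field. By the classification of S.~Friedland and J.~Milnor~\cite{FM}, an automorphism $f$ which is not conjugate to an affine or a triangular map is conjugate to a composition of H\'enon maps
$$(x,y)\mapsto (y,P(y)-cx),\qquad \deg (P)\ge 2,\quad c\neq 0.$$
One then says that $f$ is of \emph{H\'enon type}. Its Jacobian determinant $\jac(f)$ is a non-zero constant, invariant under conjugacy.

\medskip

For these maps the problem was raised by R.~Dujardin and C.~Favre~\cite{DF}, who conjectured that such a curve exists only if an iterate of $f$ is conjugate to its inverse by an involution fixing the curve. Their main result \cite[Theorem~A]{DF} asserts that $\jac(f)$ must be algebraic, with all its Galois conjugates on the unit circle. Under a transversality hypothesis they showed that it is a root of unity \cite[Theorem~B]{DF}. The conjecture itself has just been proved by T.~Gauthier and Y.~Zhang~\cite{GZ}.

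Our aim is to give an elementary proof of the following result, which contains both of these theorems of Dujardin and Favre.

\begin{thmA}
If an automorphism $f$ of H\'enon type, over any field of characteristic zero, has infinitely many periodic points on some algebraic curve, then $\jac(f)$ is a root of unity.

In particular $\jac(f)$ is an algebraic number, and each of its complex conjugates has modulus~$1$.
\end{thmA}

Theorem~A is obtained by specialization from a statement over $\Qb$. Let $h$ be the absolute logarithmic Weil height. Given an automorphism $f$ and a curve $C$ over $\Qb$, put
$$\Sigma(H,n)=\left\{p\in C(\Qb),\ h(f^i(p))\le H \text{ for all } |i|\le n\right\}.$$

\begin{thmAprime}
Let $f$ be an automorphism of H\'enon type and $C\subset \A^2$ be an algebraic curve, both defined over $\Qb$. If $\jac(f)$ is not a root of unity, then for every $H>0$ there exists $n$ such that $\Sigma(H,n)$ is finite.
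\end{thmAprime}

This also covers the version for points of small height, \cite[Theorem~A$'$]{DF}. Indeed the canonical height $h_f$ of S.~Kawaguchi~\cite{kawaguchi} and C.-G.~Lee~\cite{lee} satisfies $h\le c\,(h_f+1)$ and $h_f\circ f^{\pm1}\le c\, h_f$ for some $c\ge 1$. Hence the points of $C$ with $h_f\le c^{-n}$ belong to $\Sigma(2c,n)$. We make no other use of canonical heights.

\medskip

Both theorems also follow from~\cite{GZ}, so our contribution lies in the proof. Let us compare it with the two existing ones. Dujardin and Favre apply the equidistribution theorem for points of small height to relate the forward and backward Green functions on $C$. They then recover $|\jac(f)|$ from the H\"older exponents of these functions, by means of Pesin theory and laminar currents.

Gauthier and Zhang combine equidistribution with the arithmetic Hodge index theorem~\cite{YZ} and a rigidity theorem of S.~Cantat and R.~Dujardin~\cite{CD}. This gives a multiplicative relation between the B\"ottcher coordinates of $f$ and $f^{-1}$ along the branches of $C$ at infinity. An algebraization theorem of J.~Xie~\cite{xie} then shows that the curves
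$$C_n=\left\{(f^n(p),f^{-n}(p)),\ p\in C\right\}$$
are not Zariski dense in $\A^2\times\A^2$, and the involution is found in their Zariski closure.

\medskip

We pass through the same two intermediate statements, the B\"ottcher relation and the non-density, and the credit for this route belongs to~\cite{GZ}. However we need none of the theorems just listed. Apart from the Friedland-Milnor normal form and textbook facts on heights and varieties, the only result that we quote is Siegel's lemma, in the form given by E.~Bombieri and J.~Vaaler~\cite{BV}.

The first step, which is the main novelty, is a direct proof of the B\"ottcher relation. Let $d=\deg(f)$ and $N=d^m$. Suitable products of coordinates of the iterates $f^{\pm n}$, with $n$ roughly between $m$ and $2m$, have height $O(m)$ at the periodic points. Siegel's lemma thus provides a linear relation between these products on $C$, with integer coefficients of height $O(m)$. If the B\"ottcher relation failed, the leading part of this linear relation at infinity would be a polynomial of degree $O(N)$ with a root of height, or of multiplicity, comparable to $N$. Its coefficients are far too small for this.

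The second step is a dimension count. By the first step, the branches at infinity of the curves $C_n$ lie on a fixed formal hypersurface. It takes only $O(D^3)$ linear conditions to make a polynomial of degree $O(D)$ in four variables tend to zero along all of them, and such a polynomial vanishes on the $C_n$. We obtain a surface invariant under an iterate of $(f,f^{-1})$, and conclude by comparing the two area forms that it carries.

\medskip

Several ingredients are borrowed. Products of iterates indexed by digits in base $d$ were used by M.~Baker and R.~Rumely~\cite{BR,baker} in dimension one; see also~\cite{looper,mello}. Siegel's lemma is a traditional tool for bounding heights from below, as in~\cite{dobrowolski}. The dimension count is in the style of Runge's method, and takes the place of the special case of~\cite{xie} used in~\cite{GZ}. Finally, the specialization follows the plan of~\cite[\S 5]{DF}, but we apply the computation of M.~Shub and D.~Sullivan~\cite{SS} directly to orbits, which avoids multiplicities and schemes.

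\begin{center}$\diamond$\end{center}

\medskip

Section~\ref{sec:prel} contains the few facts that we need on periodic points and on the dynamics at infinity. The B\"ottcher relation is proved in \S\ref{sec:siegel}, Theorem~A$'$ in \S\ref{sec:number field}, and Theorem~A in \S\ref{sec:general}.

\section{Polynomial automorphisms near the line at infinity}\label{sec:prel}

In this section $k$ is an algebraically closed field of characteristic zero. The results are classical (see \cite{FM,BS,HOV,silverman}), and we include their short proofs. For heights we refer to \cite[Chapter~1]{BG}; the height of a vector $z\in\Qb^L$ is that of the projective point $[1:z]$.

\subsection{Normal form and periodic points}
Let $f$ be a composition of H\'enon maps, of degree $d\ge2$. By induction on the number of factors, the homogeneous parts of top degree of $f$ and $f^{-1}$ are of the form $(0,c_+y^d)$ and $(c_-x^d,0)$. After a diagonal change of coordinates $c_\pm=1$, that is,
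\begin{equation}\label{eq:normal}
f=(P_+,\ y^d+Q_+),\qquad f^{-1}=(x^d+Q_-,\ P_-),
\end{equation}
where $P_\pm,Q_\pm\in k[x,y]$ have degree less than $d$.

From now on $f$ is an automorphism satisfying \eqref{eq:normal} with $d\geq 2$, and we use nothing else about it. This condition is symmetric under exchanging $x$ with $y$ and $f$ with $f^{-1}$.

\begin{lem}\label{lem:periodic}
Let $R\subset k$ be a subring containing the coefficients of $f^{\pm1}$.
\begin{enumerate}
\item For every $n\ge1$, the fixed points of $f^n$ are finite in number, and their coordinates are integral over $R$.
\item If $k=\Qb$, the periodic points of $f$ have bounded height.
\end{enumerate}
\end{lem}

\begin{proof}
The orbit $(x_i,y_i)_{i\in\Z/n\Z}$ of a fixed point of $f^n$ satisfies
$$y_i^d=y_{i+1}-Q_+(x_i,y_i),\qquad x_i^d=x_{i-1}-Q_-(x_i,y_i).$$
The right hand sides have degree less than $d$. Hence the $R$-algebra defined by these $2n$ generators and relations is spanned, as an $R$-module, by the monomials with all exponents less than $d$. It is therefore finite over $R$, which gives (1).

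For (2), extend a place $v$ of $\Q$ to $\Qb$ in any way, and let $M$ be the maximum of $1$ and of all the $|x_i|_v$ and $|y_i|_v$. The same equations give $M^d\le c_vM^{d-1}$, where $c_v\ge1$ depends only on $f$ and on the place $v$ of $\Q$, and $c_v=1$ for almost all $v$. Thus $M\le c_v$, and every point of the orbit has height at most $\sum_v\log c_v$.
\end{proof}

\subsection{Branches at infinity}
Write $f^n=(x_n,y_n)$ for $n\in\Z$; these are polynomials of degree at most $d^{|n|}$. Let $C\subset\A^2$ be an irreducible curve. A \emph{branch at infinity} of $C$ is a point of its smooth projective model at which $x$ or $y$ has a pole. These branches form a finite non-empty set. When one of them is given, we choose a local parameter $t$ there, view rational functions on $C$ as elements of $k((t))$, and denote by $\ord$ the order in $t$. The symbol $O(t^n)$ stands for an element of $t^nk[[t]]$.

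\begin{lem}\label{lem:escape}
For $n_0\geq 0$ large enough, put $Y_n=y_{n_0+n}$, $X_n=x_{-n_0-n}$ and
$$w_n^+=\left(\frac1{Y_n},\frac{x_{n_0+n}}{Y_n}\right),\qquad
w_n^-=\left(\frac1{X_n},\frac{y_{-n_0-n}}{X_n}\right).$$
Then for each branch at infinity of $C$ there are integers $a,b\ge1$ such that for all $n\ge0$,
\begin{equation}\label{eq:orders}
\ord (Y_n)=-ad^n,\qquad \ord (X_n)=-bd^n,\qquad w_n^\pm=O(t^{d^n}).
\end{equation}
\end{lem}

\begin{proof}
By symmetry it is enough to treat $Y_n$ and $w_n^+$, at one given branch. Put $\delta=-\ord$ and $\delta_n=\max\{\delta(x_n),\delta(y_n)\}$. This is a positive integer for every $n\in \Z$, because $x$ and $y$ are polynomials in $x_n$ and $y_n$. From \eqref{eq:normal} we get:
\begin{itemize}
\item if $\delta(y_n)=\delta_n$, then $\delta(y_{n+1})=d\delta_n$ and $\delta(x_{n+1})\le(d-1)\delta_n$;
\item if $\delta(x_n)=\delta_n$, then $\delta_{n-1}=d\delta_n>\delta_n$.
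\end{itemize}
A sequence of positive integers cannot decrease forever, so the first case occurs for some $n_1\ge0$, and then for all $n\ge n_1$. For any $n_0>n_1$ it follows that $\delta(Y_n)=d^n\delta_{n_0}$ and $\ord(x_{n_0+n}/Y_n)\ge\delta_{n_0+n-1}\ge d^n$.
\end{proof}

\begin{cor}\label{cor:growth}
For every irreducible curve $C$ and every non-constant $\rho\in k(x,y)$, the degrees of $f^n(C)$ and of $\rho\circ f^n$ tend to infinity with $|n|$.
\end{cor}

\begin{proof}
By \eqref{eq:orders}, a coordinate function has a pole of order at least $d^n$ on the curve $f^{\pm(n_0+n)}(C)$, so this curve has degree at least $d^n$. Next, $\rho$ has a zero or a pole along some irreducible curve $C\subset \A^2$. An equation of $f^{-n}(C)$ then divides the numerator or the denominator of $\rho\circ f^n$.
\end{proof}

\subsection{Formal B\"ottcher coordinates}\label{subs:bottcher}
In the coordinates $(u,v)=(1/y,x/y)$, the map $f$ reads
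$$(u,v)\longmapsto\left(\frac{u^d}{1+u\tilde Q},\ \frac{u\tilde P}{1+u\tilde Q}\right),\qquad \text{with } \tilde P,\tilde Q\in k[u,v],$$
so it acts on $k[[u,v]]$ by composition. The series $u_n=u\circ f^n$ is divisible by $u^{d^n}$, and $u_{n+1}/u_n^d\equiv1 \pmod{u_n}$. Taking roots by the binomial formula, we see that the product
$$\psi^+=u\prod_{n\ge0}\left(u_{n+1}/u_n^d\right)^{1/d^{n+1}}$$
converges in $k[[u,v]]$, and satisfies $\psi^+\equiv u\pmod{u^2}$ and $\psi^+\circ f=(\psi^+)^d$. The same construction for $f^{-1}$, in the coordinates $(1/x,y/x)$, gives a series $\psi^-$.

Given $C$, fix $n_0$ as in Lemma~\ref{lem:escape}. To each branch at infinity we attach the two elements
$$\alpha=\psi^+(w_0^+),\qquad \beta=\psi^-(w_0^-)$$
of $k[[t]]$, whose orders are $a$ and $b$. The functional equations give
\begin{equation}\label{eq:invariance}
\psi^+(w_n^+)=\alpha^{d^n},\qquad \psi^-(w_n^-)=\beta^{d^n}
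\end{equation}
for all $n\ge0$. Since $\psi^\pm\equiv u\pmod{u^2}$, it follows from \eqref{eq:orders} that
\begin{equation}\label{eq:approx}
Y_n=\alpha^{-d^n}\big(1+O(t^{d^n})\big),\qquad X_n=\beta^{-d^n}\big(1+O(t^{d^n})\big).
\end{equation}

\section{Applying Siegel's lemma}\label{sec:siegel}

We now take $k=\Qb\subset\C$ and keep the notation of \S\ref{sec:prel}. The arithmetic part of the argument is contained in the next proposition.

\begin{prop}\label{prop:relation}
Let $C$ be an irreducible curve. Assume that for some $H>0$ the set $\Sigma(H,n)$ is infinite for every $n$.

Then at each branch at infinity of $C$, the series $\theta=\alpha^b/\beta^a$ is constant and equal to a root of unity.
\end{prop}

We rely on two general lemmas, whose proofs are postponed to the end of the section. The first one is a form of Siegel's lemma. It matters here that the bound does not involve the degrees of the algebraic numbers.

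\begin{lem}\label{lem:siegel}
Let $\mathcal V\subset\Qb^L$ be a set of vectors of height at most $\eta$. Assume that their Galois conjugates over $\Q$ span a subspace of dimension $r$, with $1\le r\le L/2$.

Then there exists $c\in\Z^L\setminus\{0\}$ such that $\max_i|c_i|\le L^2\exp(\eta)$ and $\sum_i c_iz_i=0$ for all $z\in\mathcal V$.
\end{lem}

The second one says that a small integer polynomial has no root of large height, and no root of large multiplicity on the unit circle. Much sharper estimates are known, see e.g.~\cite{BEK}. We write $\|q\|$ for the sum of the absolute values of the coefficients of $q$.

\begin{lem}\label{lem:jensen}
Let $q\in\Z[z]$ be a non-zero polynomial of degree at most $n$, and let $\zeta$ be a root of $q$.
\begin{enumerate}
\item We have $\log\|q\|\ge h(\zeta)$.
\item If $|\zeta|=1$ and the multiplicity of $\zeta$ is at least $\e n$ with $\e>0$, then $\log\|q\|\ge c(\e)\,n$, where $c(\e)>0$ depends only on $\e$.
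\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:relation}]
Fix a branch at infinity, a number field $\LL$ over which $f^{\pm1}$ and $C$ are defined, and an integer $m_0$ such that
\begin{equation}\label{eq:m0}
d^{m_0}\ge2\,[\LL:\Q]\,\deg(C)\,(a+b)\,d^{n_0}.
\end{equation}
Let $m$ be an integer which will tend to infinity, and put $N=d^m$ and $I=d^{m+m_0}$. For an integer $0\le i<I$, written $i=\sum_l i_ld^l$ in base $d$, define
$$A_i=\prod_{0\le l<m+m_0}Y_{m+l}^{\,b\,i_l},\qquad B_i=\prod_{0\le l<m+m_0}X_{m+l}^{\,a\,i_l}.$$
The $I^2$ products $A_iB_j$ belong to $\LL[x,y]$ and have degree less than
$$D=(a+b)\,d^{n_0}NI.$$
For $p\in C(\Qb)$, let $V(p)=\big(A_i(p)B_j(p)\big)_{i,j}\in\Qb^{I^2}$. This vector is non-zero since $A_0B_0=1$.

\medskip

{\bf Step 1}: the $A_iB_j$ satisfy a linear relation of height $O(m)$ on $C$.

\medskip

The restrictions to $C$ of the polynomials of degree less than $D$ form a space of dimension at most $D\deg(C)$. Hence the span of all the $V(p)$ has dimension at most $D\deg(C)$. This span is stable under $\gal(\Qb/\LL)$, so it has at most $[\LL:\Q]$ conjugates over $\Q$. By \eqref{eq:m0}, their sum has dimension at most $[\LL:\Q]\,D\deg(C)\le I^2/2$.

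The coordinates of $V(p)$ are monomials, with exponents less than $d$, in the numbers $Y_{m+l}(p)^b$ and $X_{m+l}(p)^a$ for $0\le l<m+m_0$. Therefore
$$h(V(p))\le(m+m_0)\,d\,(a+b)\,H \quad\text{ for all } p\in\Sigma(H,n_0+2m+m_0).$$
Apply Lemma~\ref{lem:siegel} to these vectors, with $L=I^2$. We get integers $c_{ij}$, not all zero, such that $\log\max|c_{ij}|=O(m)$ and $\sum c_{ij}A_iB_j$ vanishes at infinitely many points of $C$. As $C$ is irreducible,
\begin{equation}\label{eq:linear}
\sum_{i,j}c_{ij}A_iB_j=0\quad\text{on }C.
\end{equation}

\medskip

{\bf Step 2}: the leading part of this relation at infinity.

\medskip

By \eqref{eq:approx}, we have $A_i=\alpha^{-bNi}(1+O(t^N))$ and $B_j=\beta^{-aNj}(1+O(t^N))$. Thus
$$A_iB_j=\alpha^{-bN(i+j)}\,\theta^{Nj}\,\big(1+O(t^N)\big).$$
Let $s$ be the largest value of $i+j$ for which $c_{ij}\neq0$, and put
$$q_m(z)=\sum_{i+j=s}c_{ij}z^j\in\Z[z]\setminus\{0\}.$$
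Multiply \eqref{eq:linear} by $\alpha^{bNs}$. Since $\theta$ is a unit of $k[[t]]$ and $\alpha^{bN}=O(t^N)$, the terms with $i+j<s$ become $O(t^N)$. We are left with
\begin{equation}\label{eq:key}
q_m(\theta^N)=O(t^N),\qquad \deg(q_m)\le d^{m_0}N,\qquad \log\|q_m\|=O(m).
\end{equation}

Let $\theta_0\in\Qb^*$ be the constant term of $\theta$. By \eqref{eq:key}, $\theta_0^N$ is a root of $q_m$, so Lemma~\ref{lem:jensen}~(1) gives $d^m h(\theta_0)=O(m)$. Hence $h(\theta_0)=0$, and $\theta_0$ is a root of unity by Kronecker's theorem.

Suppose that $\theta\neq\theta_0$, and let $\nu=\ord(\theta-\theta_0)$. In characteristic zero, $\theta^N-\theta_0^N$ also has order $\nu$. It then follows from \eqref{eq:key} that the root $\theta_0^N$ of $q_m$ has multiplicity at least $N/\nu$. Lemma~\ref{lem:jensen}~(2), with $n=d^{m_0}N$ and $\e=1/(\nu d^{m_0})$, gives $d^m=O(m)$, which is absurd. So $\theta=\theta_0$.
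\end{proof}

\begin{rem}
The plain powers $Y_m^{bi}X_m^{aj}$ have the same leading terms at infinity as the $A_iB_j$. However they would only give $\log\|q_m\|=O(N)$, which contradicts nothing. The gain comes from the fact that $i$ and $j$ have only $O(\log N)$ digits.
\end{rem}

\begin{proof}[Proof of Lemma~\ref{lem:siegel}]
The theorem of Bombieri and Vaaler \cite[Theorem~1]{BV} reads as follows. Let $M$ be an $r\times L$ integer matrix of rank $r<L$, and let $g$ be the greatest common divisor of its $r\times r$ minors. Then $Mc=0$ has a solution $c\in\Z^L\setminus\{0\}$ with
$$\max_i|c_i|^{L-r}\le g^{-1}\sqrt{\det(MM^{\top})}.$$

The span $W$ of the conjugates of $\mathcal V$ is Galois invariant, hence it is the row space of such a matrix $M$. By the Cauchy-Binet formula, the right hand side above is the Euclidean norm of the primitive integer vector of Pl\"ucker coordinates of $W$. It is thus at most $L^r\exp (h(W))$, where $h(W)$ is the height of the corresponding projective point. On the other hand $W$ has a basis made of conjugates of elements of $\mathcal V$. Expanding the minors in this basis gives $h(W)\le r\eta+\log r!\le r(\eta+\log L)$. Altogether $\max_i|c_i|^{L-r}\le(L^2\exp(\eta))^r$, and we conclude since $r\le L-r$.
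\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jensen}]
Let $\mathrm m(q)$ be the mean value of $\log|q|$ on the unit circle, where $|q|\le\|q\|$. By Jensen's formula, $\mathrm m$ is non-negative on non-zero integer polynomials, and takes the value $[\Q(\zeta):\Q]\,h(\zeta)$ on the minimal polynomial of $\zeta$ over $\Z$. The latter divides $q$ in $\Z[z]$, so $h(\zeta)\le \mathrm m(q)\le\log\|q\|$.

For (2), note that $|q|\le2^n\|q\|$ on the disk $|z-\zeta|\le1$. By the Schwarz lemma, $|q(z)|\le2^n\|q\|\,|z-\zeta|^{\e n}$ on this disk. In particular $|q|\le2^{-n}\|q\|$ on the arc of the unit circle where $|z-\zeta|\le4^{-1/\e}$. If $\ell(\e)>0$ is the normalized length of this arc, we obtain
$$0\le \mathrm m(q)\le\log\|q\|-\ell(\e)\,n\log2,$$
as required.
\end{proof}

\section{The DMM statement over a number field}\label{sec:number field}

The rest of the proof of Theorem~A$'$ is geometric. Let $F$ be the automorphism $(p,p')\mapsto(f(p),f^{-1}(p'))$ of $\A^2\times\A^2$. For an irreducible curve $C$, put $C_0=\{(p,p),\ p\in C\}$ and $C_n=F^n(C_0)$.

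\begin{prop}\label{prop:runge}
Assume that $\alpha^b/\beta^a$ is a root of unity at each branch at infinity of $C$. Then $\bigcup_{n\ge n_0}C_n$ is not Zariski dense in $\A^2\times\A^2$.
\end{prop}

We first explain why this is enough.

\subsection{Proof of Theorem A$'$}
Polynomial maps send sets of bounded height to sets of bounded height, so the statement is invariant under conjugacy. We may thus assume that $f$ satisfies \eqref{eq:normal}, and also that $C$ is irreducible. Suppose that for some $H$ all the sets $\Sigma(H,n)$ are infinite. We have to show that $J=\jac(f)$ is a root of unity.

By Propositions~\ref{prop:relation} and~\ref{prop:runge}, the Zariski closure $Z$ of $\bigcup_{n\ge n_0}C_n$ has dimension at most $3$. We have $F(Z)\subset Z$. The decreasing sequence of closed sets $F^n(Z)$ is eventually constant and $F$ is invertible, so $F(Z)=Z$. Hence $Z$ has an irreducible component $S$ containing $C_0$, and $F^r(S)=S$ for some $r\ge1$. The images of the two projections $\pi_1,\pi_2:S\to\A^2$ contain all the curves $f^{rn}(C)$, $n\in\Z$. By Corollary~\ref{cor:growth} both projections are dominant, so $\dim (S)$ is $2$ or $3$.

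\medskip

Suppose that $\dim(S)=3$, and let $E$ be an irreducible equation of $S$. Then $E\circ F^r=\lambda E$ for some constant $\lambda\neq0$, whence
$$E(f^{rn}(p),p')=\lambda^nE(p,f^{rn}(p'))\quad\text{ for all } n\ge 0.$$
For fixed $p'$, the right hand side has bounded degree in $p$. By Corollary~\ref{cor:growth}, $E(\cdot,p')$ is constant. So $E$ depends only on $p'$, which is impossible since $\pi_2$ is dominant.

\medskip

Thus $S$ is a surface and the $\pi_i$ are generically finite. In characteristic zero, the rational $2$-forms $\omega_i=\pi_i^*(dx\wedge dy)$ on $S$ are then non-zero, so $\omega_1=\rho\,\omega_2$ for some $\rho\in k(S)^*$. Pulling back by $F^r$ multiplies $\omega_1$ by $J^r$ and $\omega_2$ by $J^{-r}$. Therefore
$$\rho\circ F^r=J^{2r}\rho.$$
Let $e$ be the degree of the extension $k(S)/k(x,y)$ defined by $\pi_1$, and let $\tilde\rho\in k(x,y)^*$ be the norm of $\rho$. Since $\pi_1\circ F^r=f^r\circ\pi_1$, taking norms gives
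$$\tilde\rho\circ f^r=J^{2re}\tilde\rho.$$
By Corollary~\ref{cor:growth} again, $\tilde\rho$ is a non-zero constant. Hence $J^{2re}=1$. \qed

\begin{rem}
By \cite[\S 2]{GZ}, the surface $S$ is in fact the graph of an involution which fixes $C$ and conjugates $f^r$ to $f^{-r}$. We do not need this. It shows that, over $\Qb$, Propositions~\ref{prop:relation} and~\ref{prop:runge} can also replace the arithmetic and analytic parts of the proof of the full conjecture.
\end{rem}

\subsection{Proof of Proposition~\ref{prop:runge}}
Choose integers $l,\kappa\ge1$ such that $\alpha^{bl}=\beta^{al}$ and $\kappa>a+b$ at every branch at infinity. Let $\cO=k[[u,v,u',v']]$, with maximal ideal $\fm$, and put
$$\Phi=\prod\left(\psi^+(u,v)^{bl}-\psi^-(u',v')^{al}\right)\in\cO\setminus\{0\},$$
with one factor for each branch. By \eqref{eq:invariance}, we have $\Phi(w_n^+,w_n^-)=0$ at every branch and for every $n\ge0$.

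Let $\nu$ be the order of $\Phi$ and let $D$ be a large integer. Multiplication by $\Phi$ embeds $\cO/\fm^{\kappa D-\nu}$ into $\cO/\fm^{\kappa D}$, so
$$\dim_k\cO/(\Phi\cO+\fm^{\kappa D})=\binom{\kappa D+3}4-\binom{\kappa D-\nu+3}4=O(D^3).$$
The polynomials of degree at most $D$ in four variables form a space of dimension at least $D^4/24$. So we can fix $D$ and a non-zero polynomial $U$ of degree at most $D$ which belongs to $\Phi\cO+\fm^{\kappa D}$. Then
$$E(x,y,x',y')=(yx')^D\,U\left(\frac1y,\frac xy,\frac1{x'},\frac{y'}{x'}\right)$$
is a non-zero polynomial on $\A^2\times\A^2$.

For $n\ge0$, consider the regular function on $C$ given by
$$E\big(f^{n_0+n},f^{-n_0-n}\big)=(Y_nX_n)^D\,U(w_n^+,w_n^-).$$
At any branch at infinity we have $\Phi(w_n^+,w_n^-)=0$ and $w_n^\pm=O(t^{d^n})$, so $U(w_n^+,w_n^-)=O(t^{\kappa Dd^n})$. By \eqref{eq:orders}, our function has order at least $(\kappa-a-b)Dd^n>0$ there. On the smooth projective model of $C$ it therefore has a zero and no pole, so it vanishes identically. This means that $E=0$ on $C_{n_0+n}$ for every $n\geq 0$. \qed

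\section{Conclusion of the proof of Theorem A}\label{sec:general}

Let now $k\supset\Qb$ be any algebraically closed field, and let $f$ satisfy \eqref{eq:normal}. Consider a curve $C=\{\phi=0\}$, where one of the coefficients of $\phi$ equals $1$. We assume that $J=\jac(f)$ is not a root of unity, and prove that $C$ contains only finitely many periodic points.

Let $R\subset k$ be the $\Qb$-algebra generated by the coefficients of $f$, $f^{-1}$ and $\phi$. There is a morphism of $\Qb$-algebras $s:R\to\Qb$ such that $s(J)$ is not a root of unity. Indeed, if $J\in\Qb$, any morphism given by the Nullstellensatz will do. Otherwise $J:\spec (R)\to\A^1$ is dominant, so it omits only finitely many values by Chevalley's theorem.

Since $\Qb$ is algebraically closed, $s$ extends to the integral closure $\tilde R$ of $R$ in $k$. Applying $s$ to the coefficients, we obtain a non-zero polynomial $\phi_s$ and an automorphism $f_s$ over $\Qb$, which still satisfies \eqref{eq:normal} and has Jacobian $s(J)$. By Lemma~\ref{lem:periodic}~(1) the periodic points of $f$ lie in $\tilde R^2$, so $s$ maps them to periodic points of $f_s$.

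\begin{lem}\label{lem:fibers}
The map induced by $s$ on periodic points has finite fibers.
\end{lem}

Theorem~A follows at once. Indeed the periodic points of $f_s$ form an invariant set, which has bounded height by Lemma~\ref{lem:periodic}~(2). Theorem~A$'$ was proved for all maps satisfying \eqref{eq:normal}, so only finitely many of these points lie in $\{\phi_s=0\}$. Every periodic point of $f$ on $C$ is mapped by $s$ to one of them, and we conclude by the lemma. \qed

\begin{proof}[Proof of Lemma~\ref{lem:fibers}]
Let $\bar p$ be a periodic point of $f_s$. Choose a positive iterate $g$ of $f$ such that $g_s(\bar p)=\bar p$, and such that no eigenvalue of $\Lambda=Dg_s(\bar p)$ is a root of unity other than $1$. For each eigenvalue $\lambda$ and each $n\ge1$, the sum $1+\lambda+\dots+\lambda^{n-1}$ equals $n$ or $(\lambda^n-1)/(\lambda-1)$, hence is non-zero. So $\sum_{i<n}\Lambda^i$ is invertible.

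Let $p$ be a periodic point with $s(p)=\bar p$, say $g^n(p)=p$, and put $p_i=g^i(p)$. All the $p_i$ are mapped to $\bar p$ by $s$. Write $g(z)-g(z')=M(z,z')(z-z')$, where $M$ is a $2\times2$ matrix of polynomials over $R$ with $M(z,z)=Dg(z)$. By induction,
$$p_{i+1}-p_i=M_i\,(p_1-p_0),$$
where $M_i$ has entries in $\tilde R$ and $s(M_i)=\Lambda^i$. Summing over $0\le i<n$ gives
$$0=p_n-p_0=\Big(\sum_{i<n}M_i\Big)(p_1-p_0).$$
The determinant of $\sum_{i<n}M_i$ is non-zero, since its image under $s$ is. Thus $p_1=p_0$. The fiber over $\bar p$ is therefore contained in the set of fixed points of $g$, which is finite by Lemma~\ref{lem:periodic}~(1).
\end{proof}

\end{document}
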